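# Resonant pairs and collective screening in the diffusion of excitation in strongly disordered lattices with 1/r coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the spreading of a single excitation in one- and two-dimensional lattices of $N$ sites and radius $R$, with hopping $1/r$ and Gaussian on-site disorder of strength $\sigma$. The ballistic, diffusive and saturated stages of this process have been derived before by discarding all couplings that do not involve the initial site. We keep all the couplings and prove two asymptotic laws for the time-averaged occupations. For $\ln N\ll\sigma^{2/5}$ in one dimension and $R\ll\sigma/\ln^{3/2}\sigma$ in two, one closed formula gives the whole occupation profile at all times, with vanishing relative error. For $\ln N\sim\sigma$ and $R\sim\sigma$, respectively, the known diffusion coefficient is no longer correct, and we find the one that replaces it. The correction factor diverges with growing $\ln N/\sigma$ in one dimension and tends to zero with growing $R/\sigma$ in two.

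## I. Introduction

Anderson [1] argued that strong disorder stops diffusion when the hopping falls off faster than $1/r^d$, where $d$ is the dimension. Levitov [2] treated the marginal case by counting resonant pairs of sites. Aizenman and Molchanov [3] proved localization for fast enough decay, and Jiang and Shi [4] recently extended the known range of exponents and disorder distributions. These theorems assume summable hopping. They do not cover the $1/r$ coupling between distant emitters in one (1D) or two (2D) dimensions.

Burin and Maksimov [5] observed that such a slowly decaying coupling, if it is not random, is renormalized by the collective response of the medium. This idea underlies later work on cooperative shielding [6] and on power-law localized eigenstates [7–9]. For emitters coupled through one cavity mode, Botzung, Dubail and co-workers [10] found a diffusion-like escape of the excitation and computed its rate.

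The dynamics with $1/r$ hopping was studied by Kawa and Machnikowski [11]. Their simulations show that the mean square displacement (MSD) grows first as $v^2t^2$, then as $D_0t$, and finally saturates. In a "central atom model", which keeps only the couplings of the initial site, they obtained

$$v^2=N,\qquad D_0=\frac{\sqrt\pi N}{\sigma},\qquad r^2_{\rm sat}=\frac{\sqrt\pi}{2\sigma}\,\frac{d}{d+1}\,NR, \tag{1}$$

and the saturated profile $\sqrt\pi/(2\sigma r)$. They later treated single-site occupations in a chain with an isolated two-site model [12]. Both reductions were supported by numerics, without an error estimate. Ref. [11] also reports deviations for large systems and estimates that the approximation ends at $R\sim\sigma$ in 2D.

In this paper we treat the full Hamiltonian. We prove a formula, uniform in position and time, that contains Eq. (1), the saturated profile and both crossovers. We then pass to sizes at which the central atom model fails and derive the diffusion coefficient there. To our knowledge, these are the first results on this dynamics with controlled errors.

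Sec. II defines the model and Sec. III states the results. They are proved and discussed in Sec. IV, and Sec. V concludes.

## II. The System and the Model

In this section we recall the model of Ref. [11] and fix the notation.

The system consists of the $N$ sites $x\in\mathbb Z^d$ with $|x|\le R$, where $d=1,2$ and $R\ge2$ is an integer. The Hamiltonian is

$$H=\epsilon+V,\qquad V_{xy}=\frac1{|x-y|}\quad(x\ne y),\qquad V_{xx}=0 .$$

The entries $\epsilon_x$ of the diagonal matrix $\epsilon$ are independent. They have a centered Gaussian density $\rho$ with standard deviation $\sigma\ge2$.

The excitation starts at the origin, so its amplitudes are $c_x(t)=(e^{-iHt})_{x0}$. We use the time-averaged occupations and MSD,

$$P_x(T)=\frac1T\int_0^\infty e^{-t/T}\langle|c_x(t)|^2\rangle\,dt,\qquad \overline{r^2}(T)=\sum_x|x|^2P_x(T),$$

where $\langle\dots\rangle$ is the disorder average. The time average turns $v^2t^2$ into $2v^2T^2$ and $Dt$ into $DT$.

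The size of the system enters through

$$S(r)=\sum_{y\in\mathbb Z^d,\ 0<|y|\le r}\frac1{|y|},\qquad \lambda=\frac{S(2R)}{\sigma},\qquad \ell=\ln(N\sigma).$$

For large $R$, $\lambda\simeq2\ln N/\sigma$ in 1D and $\lambda\simeq4\pi R/\sigma$ in 2D.

The mean response of one site and the screened coupling are

$$g(z)=\int\frac{\rho(\epsilon)\,d\epsilon}{z-\epsilon},\qquad W(z)=V\,[1-g(z)V]^{-1}. \tag{2}$$

The function $g$ is continuous for ${\rm Im}\,z\ge0$. There it satisfies ${\rm Im}\,g<0$, $|g|\le C/(\sigma+|z|)$, $|g'|\le C/(\sigma+|z|)^2$, and $1/g=z+O(\sigma^2/|z|)$ at infinity. On the real axis ${\rm Im}\,g=-\pi\rho$. By compactness,

$$|1-\Omega g(z)|\ge c>0\quad\text{for real }\Omega\text{ with }\Omega/\sigma\text{ bounded}. \tag{3}$$

Below, $c$ and $C$ are positive constants and $\delta_y$ is the state localized at $y$. We write $\|\cdot\|_1,\|\cdot\|_2,\|\cdot\|_\infty$ for vector norms and $\|Z\|_{(p)}=\langle|Z|^p\rangle^{1/p}$ for moments. Absolute values of matrices, and inequalities between matrices, are meant entrywise.

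## III. Results

In this section we state the two laws. The first covers all three stages of the dynamics. Let ${\rm erfcx}(u)=e^{u^2}{\rm erfc}(u)$.

**Theorem 1.** *There is $c>0$ such that, if $\lambda\ell^{3/2}\le c$, then*

$$P_x(T)=\frac{\sqrt\pi}{\sigma}\,\frac{T\,{\rm erfcx}\!\left(\frac1{2\sigma T}\right)}{|x|\sqrt{|x|^2+4T^2}}\,\Big[1+O\big(\lambda\ell^{3/2}+\sigma^{-1/4}\big)\Big] \tag{4}$$

*uniformly in $x\neq0$ and $T>0$, including the limit $T\to\infty$.*

The second law allows the total coupling of a site to be comparable to the disorder, or larger by any fixed factor.

**Theorem 2.** *Fix $K>0$ and let $\sigma\to\infty$ with $\lambda\le K$. Then, with $z=E+i/(2T)$,*

$$P_x(T)=[1+o(1)]\,\frac{2T}{\pi}\int|W_{x0}(z)|^2\,[{\rm Im}\,g(z)]^2\,dE \tag{5}$$

*uniformly for $\sigma^{-2}\le T\le\exp(\sigma^{1/9})$ and $|x|\ge(1+T)\ell^{16}$.*

**Corollary.** *Suppose in addition that $\lambda\ge\ell^{-2}$, $\sigma T\to\infty$ and $\sigma T\le N\ell^{-34}$. Then $\overline{r^2}(T)=[1+o(1)]DT$, where*

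$$D=2\pi\int\rho(E)^2\sum_x|x|^2|W_{x0}(E)|^2\,dE. \tag{6}$$

*(a) In 1D,*

$$D=[1+o(1)]\;2\pi N\int\frac{\rho(E)^2\,dE}{|1-2g(E)\ln N|^4}. \tag{7}$$

*The limiting ratio $D/D_0$ is a function of $\ln N/\sigma$. It equals 1 at zero and diverges at infinity.*

*(b) In 2D, if $R/\sigma\to\kappa$, then*

$$\frac D{D_0}\to\frac2{\sqrt\pi}\int dE\,\hat\rho(E)^2\int_{|y|\le1}|y|^2|w_E(y)|^2\,d^2y. \tag{8}$$

*Here $\hat\rho,\hat g$ are $\rho,g$ at $\sigma=1$, and $w_E$ solves*

$$w_E(y)=\frac1{|y|}+\kappa\,\hat g(E)\int_{|y'|\le1}\frac{w_E(y')}{|y-y'|}\,d^2y'. \tag{9}$$

*The limit (8) equals 1 at $\kappa=0$ and tends to zero as $\kappa\to\infty$.*

In 2D the time window of the Corollary is the whole diffusive stage $1/\sigma\ll T\ll R$, up to logarithms.

## IV. Analytical solution

In this section we prove these results. We first show that the state formed around a given site has small weight elsewhere, even allowing for rare resonances. This reduces Theorem 1 to an exact integral over two site energies. For Theorem 2 we apply the same bound to the short couplings and resum the long ones.

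### A. Solution of the equation of motion

Let $\eta=1/(2T)$, $z=E+i\eta$ and $G=(z-H)^{-1}$. The Laplace transform of the equation of motion and Parseval's identity give

$$P_x(T)=\frac\eta\pi\int\langle|G_{x0}|^2\rangle\,dE,\qquad \frac\eta\pi\int\|G\psi\|_2^2\,dE=\|\psi\|_2^2. \tag{10}$$

In the rest of this subsection $H=\epsilon+U$, where $U$ is $V$ with any sites or couplings deleted.

For a set of sites $A$, let $G^A$ be the resolvent with $A$ removed, extended by zero. Let $\mathcal S_A$ be the space of vectors $w$ such that $(z-H)w$ vanishes outside $A$. It has the basis $u_y=\delta_y+G^AU\delta_y$, $y\in A$. By the Schur complement formula, the block of $G$ on $A$ is

$$(z-\epsilon-\Sigma)^{-1},\qquad \Sigma_{yy'}=(Uu_{y'})_y,\qquad {\rm Im}(z-\Sigma)=\eta\Gamma, \tag{11}$$

where $\Gamma$ is the Gram matrix of the $u_y$, which is real.

We measure the extent of these vectors by

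$$\Theta_A=\sup_w\|w\|_1,\qquad \Xi_A=\sup_w\sum_{y\notin A}|w(y)|,$$

with suprema over $w\in\mathcal S_A$, $\|w\|_\infty\le1$. None of $u_y,\Sigma,\Theta_A,\Xi_A$ depends on the energies in $A$, and $\Theta_A$ increases with $A$. If $\Xi_A\le1/2$, the largest entry of $u_y$ lies in $A$. Hence

$$\|u_y-\delta_y\|_1\le\Xi_A,\qquad|\Sigma_{yy}|\le\Xi_A,\qquad\Gamma=1+O(\Xi_A). \tag{12}$$

For $1/2\le s<1$, choose numbers $a$ and $q$ with

$$a\ge\sup_{\zeta\in\mathbb C}\langle|\zeta-\epsilon_0|^{-s}\rangle,\qquad q\ge a\max_y\sum_{y'}|U_{yy'}|^s .$$

One may take $a=C\sigma^{-s}/(1-s)$.

**Lemma 1.** *If $q\le1/4$, then for every positive integer $p$,*

$$\|\Theta_A\|_{(p)}\le2|A|+4p,\qquad\langle\Xi_A\Theta_A^p\rangle\le C_{|A|,p}\,q .$$

The proof uses fractional moments [3] and the self-avoiding walk expansion [1,13]. Its recursion is modeled on the tree-graph bounds of percolation theory [14].

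*Proof.* For $y\notin A$ we have $w(y)=\sum_{y_0\in A}\sum_{y_1}w(y_0)U_{y_0y_1}G^A_{y_1y}$. We iterate the identity

$$G^A_{y_1y}=G^A_{y_1y_1}\sum_{y_2}U_{y_1y_2}G^{A\cup\{y_1\}}_{y_2y}\qquad(y\ne y_1). \tag{13}$$

Since $|w(y)|\le|w(y)|^s$, this gives

$$\Xi_A\le\sum_\gamma h(\gamma),\qquad h(\gamma)=\prod_{j=1}^n\big|U_{y_{j-1}y_j}\,G^{A\cup\{y_1,\dots,y_{j-1}\}}_{y_jy_j}\big|^s .$$

The sum runs over self-avoiding walks of length $n\ge1$ that start in $A$ and never return to it.

The $j$th resolvent has the form $1/(\zeta-\epsilon_{y_j})$, with $\zeta$ independent of $\epsilon_{y_1},\dots,\epsilon_{y_j}$. Averaging over $\epsilon_{y_1},\epsilon_{y_2},\dots$, in this order, therefore bounds each factor by $a|U_{y_{j-1}y_j}|^s$. Moreover $\Theta_A\le\Theta_{A\cup\gamma}$, and the latter is independent of all these energies. With $m_p(k)=\max_{|A|\le k}\langle\Theta_A^p\rangle$ and $|A|\le k$, we get

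$$\langle\Xi_A\Theta_A^p\rangle\le k\sum_{n\ge1}q^n\,m_p(k+n). \tag{14}$$

As $\Theta_A\le k+\Xi_A$, it follows that $m_p(k)\le k\sum_{n\ge0}q^nm_{p-1}(k+n)$. We iterate $p$ times, set $n=n_1+\dots+n_p$, and use $(k+n)^p\le(k+2p)^p2^n$:

$$m_p(k)\le\sum_{n_1,\dots,n_p\ge0}q^n(k+n)^p\le(2k+4p)^p .$$

Equation (14) now gives the second claim. ∎

### B. Resonant pairs

Here we prove Theorem 1. Take $U=V$, $A=\{0,x\}$ and $s=1-1/\ell$, so that $q=C\lambda\ell$ is admissible. The hypothesis also implies that $\sigma$ is large and $\ell\le C\sigma^{2/5}$. We omit the subscript $A$ and write $V_x=1/|x|$ and $\tau=\Sigma_{x0}$. By Eq. (11),

$$G_{x0}=\frac{\tau}{(z-\epsilon_0-\Sigma_{00})(z-\epsilon_x-\Sigma_{xx})-\tau^2}. \tag{15}$$

The commutator of the distance $|y|$ with $H$ defines the bilinear form

$$J(u,w)=\sum_{y\ne y'}u(y)\,\frac{|y|-|y'|}{|y-y'|}\,w(y').$$

It is antisymmetric and obeys $|J(u,w)|\le\|u\|_1\|w\|_1$ and $J(\delta_x,\delta_0)=1$. Letting $H$ act on either argument, we find

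$$\tau=V_x\,J(u_x,u_0),\qquad G_{x0}=V_x\,J(G\delta_x,G\delta_0). \tag{16}$$

All four vectors here belong to $\mathcal S_A$.

**Short times, $\eta\ge\sqrt\sigma$.** Since $\|V\delta_y\|_2^2\le C\ell$, we have $\|u_y-\delta_y\|_2<1$ and $\|\Sigma\|\le C$ for every realization. The first bound gives $\|u_y\|_\infty=1$, so Eq. (16) yields $|\tau/V_x-1|\le2\Xi+\Xi^2$. By Lemma 1, $\langle|\tau|^2\rangle=V_x^2[1+O(q)]$.

The denominator in Eq. (15) is $(z-\epsilon_0)(z-\epsilon_x)[1+O(1/\eta)]$, and $\tau$ is independent of $\epsilon_0,\epsilon_x$. Also $\langle|z-\epsilon_0|^{-2}\rangle=|{\rm Im}\,g|/\eta$. Up to a relative error $O(q+\sigma^{-1/2})$, therefore,

$$P_x(T)=\frac{V_x^2}{\pi\eta}\int({\rm Im}\,g)^2dE=\frac{V_x^2}{\eta}\int_0^\infty e^{-2\eta t-\sigma^2t^2}dt=\frac{\sqrt\pi\,T}{\sigma|x|^2}\,{\rm erfcx}(\eta/\sigma).$$

This is Eq. (4), because $4T^2\le1/\sigma$.

**Long times, $\eta\le\sqrt\sigma$.** We first integrate $|G_{x0}|^2$ over $\epsilon_0,\epsilon_x$ with a flat weight. Write $\tau=\tau_1+i\tau_2$, $z-\epsilon_0-\Sigma_{00}=\xi+i\gamma_0$ and $\gamma_x=\eta\Gamma_{xx}$. Then

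$$\int|G_{x0}|^2d\epsilon_x=\frac{\pi|\tau|^2}{\gamma_x(\xi^2+\gamma_0^2)-2\tau_1\tau_2\xi+\gamma_0(\tau_1^2-\tau_2^2)}. \tag{17}$$

This is a Lorentzian in $\xi$ with center $\tau_1\tau_2/\gamma_x$ and half-width $[(\gamma_0\gamma_x+\tau_1^2)(\gamma_0\gamma_x-\tau_2^2)]^{1/2}/\gamma_x$. By Eq. (11), $\gamma_0\gamma_x-\tau_2^2=\eta^2\det\Gamma$. Hence, exactly,

$$\iint|G_{x0}|^2\,d\epsilon_0\,d\epsilon_x=I(\tilde V)\equiv\frac{\pi^2\tilde V^2}{\eta\sqrt{\eta^2+\tilde V^2}},\qquad\tilde V=\frac{|\tau|}{\sqrt{\det\Gamma}}. \tag{18}$$

An integral of this type appears in Minami's work on level statistics [15].

All other sites enter Eq. (18) through the single number $\tilde V$. Since $J$ is antisymmetric, Eq. (16) gives $\tilde V=V_x|J(e_1,e_2)|$ for any orthonormal basis $e_1,e_2$ of $\mathcal S_A$. Consequently $\tilde V\le\Theta^2V_x$ and $I(\tilde V)\le\Theta^4I(V_x)$, however small $\eta$ is. By Lemma 1, the realizations with $\Xi>1/2$ have probability $O(q)$ and contribute at most $Cq\sigma^{-2}I(V_x)$ to $\langle|G_{x0}|^2\rangle$.

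For $\Xi\le1/2$, Eqs. (12) and (16) give $I(\tilde V)=I(V_x)[1+O(\Xi)]$. The Lorentzian (17) is then centered at $\epsilon_0=E+O(1)$ and has width $O(\sqrt\sigma)$. The same holds for the marginal in $\epsilon_x$. We restore the Gaussian weight using

$$|\rho(\epsilon_0)\rho(\epsilon_x)-\rho(E)^2|\le\frac C{\sigma^2}\sum_{y=0,x}\min\Big(1,\frac{|\epsilon_y-E|}\sigma\Big).$$

The Lorentzian average of the minimum is $O(\sigma^{-1/2}\ln\sigma)$. Thus, uniformly in $E$,

$$\langle|G_{x0}|^2\rangle=I(V_x)\Big[\rho(E)^2+\sigma^{-2}\,O\big(q+\sigma^{-1/2}\ln\sigma\big)\Big].$$

We integrate over $|E|\le E_0=20\sigma\sqrt\ell$, using $\int\rho^2=1/(2\sqrt\pi\sigma)$ and ${\rm erfcx}(\eta/\sigma)=1+O(\sigma^{-1/2})$. The result is Eq. (4) with the stated error. It is at least $cV_x^2\sigma^{-3/2}$.

It remains to bound the range $|E|>E_0$. The event $\|H\|>E_0/2$ has probability at most $2Ne^{-40\ell}$, and by Eq. (10) it contributes no more than that. Otherwise Eq. (16) gives $|G_{x0}|\le4V_x\Theta^2/E^2$, which contributes $O(V_x^2\sigma^{-5/2})$. Both terms fit within the error. ∎

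### C. Collective screening

Here we prove Theorem 2. Constants may now depend on $K$.

For $1\le L\le R$ let $B_{yy'}=1/(L+|y-y'|)$. The row sums of $B$ are at most $C\sigma$. The triangle inequality gives

$$B_{y_1y}B_{yy_2}\le B_{y_1y_2}(B_{y_1y}+B_{yy_2}),\qquad\text{hence}\qquad B^2\le C\sigma B. \tag{19}$$

**Lemma 2.** *Let $U$ be real and symmetric with $|U|\le2B$, and let $Y=(1-gU)^{-1}$. For large $\sigma$ and ${\rm Im}\,z\ge0$, we have $\|Y\delta_y\|_1\le C$ and $|UY|\le CB$.*

*Proof.* By Eq. (3), $\|Y\|\le C$.

In 2D we write $Y=1+gU+g^2YU^2$. Young's inequality with exponents $4/3$ gives $\|U^2\delta_y\|_2\le CR$. So $\|Y\delta_y\|_1\le C+C\sqrt N R/\sigma^2\le C$.

In 1D we use a weighted estimate of Combes–Thomas type [16]. Let $\omega$ be multiplication by $n^{1/2-\theta}$, where $n$ is one plus the distance from $y$, and $\theta=M/\sigma$. The entries of $\omega U\omega^{-1}-U$ are bounded by

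$$C\max(n,n')^{-1/2-\theta}\min(n,n')^{-1/2+\theta}.$$

The Schur test with the vector $n^{-1/2}$ bounds its norm by $C/\theta$. For a large fixed $M$ we therefore have $\|\omega Y\omega^{-1}\|\le C$. The Cauchy–Schwarz inequality gives

$$\|YU\delta_y\|_1\le C\Big(\sum_{n\le N}n^{2\theta-1}\Big)^{1/2}\Big(\sum_nn^{-2\theta-1}\Big)^{1/2}\le\frac{CN^\theta}\theta\le C\sigma .$$

As $Y=1+gYU$, the first claim follows.

In both dimensions the first claim implies $|UY|\le C/L$. For each coordinate $X$, it also shows that $[X,UY]=Y[X,U]Y$ has bounded entries. These two bounds give the second claim. ∎

We now set

$$L=\lceil(1+T)\ell^9\rceil,\qquad m=\lceil\ell^2\rceil,\qquad\ell_1=\ln(\sigma L)\le\ell .$$

Split $V=V^<+V^>$ into couplings of length at most $L$ and the rest. Define $F=(z-\epsilon-V^<)^{-1}$ and $W^>=V^>(1-gV^>)^{-1}$. Lemma 2 gives $|W^>|\le CB$ and, applied with $L=1$, $|W_{yy'}|\le C/(1+|y-y'|)$.

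We apply Sec. IV A to $V^<$ with $s=1-1/\ell_1$, $a=C\ell_1/\sigma$ and $q=CaS(L)$. The small parameter of the proof is

$$\nu=\ell^{d/2}aS(mL)+q\ell_1+\ell^{-3},\qquad\nu\ell_1^2\to0 .$$

In 2D the limit holds because $mL\le CR\ell^{-5}\le C\sigma\ell^{-5}$. In 1D it holds because $\ell\le C\sigma$ and $S(mL)\le C\ell_1\le C\sigma^{1/9}$.

**Local resolvents.** Divide the system into cubes $Q$ of side $mL$. Let $F_Q$ be the resolvent of $\epsilon+V^<$ restricted to $Q$ and the cubes touching it. For $y\in Q$ put $f_y=F_Q\delta_y$, and let $\tilde F$ be the matrix with columns $f_y$.

Any resolvent entry $\phi$ obeys $|\phi|\le2T$, and so $|\phi|\le e|\phi|^s$. In the expansion (13), walks of $n$ steps then contribute at most $Caq^n$ to $\langle\|f_y\|_1\rangle$. They end within distance $nL$ of $y$. A walk needs at least $m-1$ steps to reach a site coupled to the outside. The resolvent identity therefore gives

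$$\langle\|F-\tilde F\|\rangle\le e^{C\ell-\ell^2}. \tag{20}$$

With the weight $\omega_{yy'}=1+|y-y'|/L$ we also have

$$\sum_{y'}\omega_{yy'}\langle|f_y(y')|\rangle\le Ca,\qquad\sum_{y'}\omega_{yy'}\big|\langle f_y(y')\rangle-g\,\delta_{yy'}\big|\le Caq. \tag{21}$$

For the diagonal term of the second sum we used $\langle f_y(y)\rangle=\langle g(z-\Sigma_{yy})\rangle$, Eq. (12) and Lemma 1.

**Lemma 3.** *For $\beta_y\ge0$ let $Z=\sum_{y\in Q}\sum_{y'}\beta_y\omega_{yy'}|f_y(y')|$. For every positive integer $p$,*

$$\|Z\|_{(p)}\le C\big(a\|\beta\|_1+Tmp^3\|\beta\|_\infty\big).$$

*Proof.* Let $Z_A$ be the supremum of $Z$ over the energies in $A$. It increases with $A$. Let $Z^A$ be the value of $Z$ with the sites in $A$ removed.

The matrix $F_Q-F_Q^A$ is symmetric, has norm at most $4T$, and has range in $\mathcal S_A$. Its singular value decomposition shows that the moduli of its entries sum to at most $4T|A|\Theta_A^2$. Thus

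$$Z_A\le Z^A+b|A|\Theta_A^2,\qquad b=CTm\|\beta\|_\infty .$$

Multiply by $Z_A^{j-1}$. The last term is then at most $\frac12Z_A^j+\frac12(2b|A|\Theta_A^2)^j$. In the first term, expand $Z^A$ in walks $\gamma$, use $Z_A\le Z_{A\cup\gamma}$, and average as in Lemma 1. For $M_j(k)=\max_{|A|\le k}\langle Z_A^j\rangle$ this gives

$$M_j(k)\le Ca\|\beta\|_1\sum_{n\ge0}(1+n)q^nM_{j-1}(k+n+1)+\big[2bk(2k+8j)^2\big]^j .$$

For $j\le p$ the last term is at most $(Cbp^3)^je^k$. Induction on $j$ yields $M_j(k)\le[C(a\|\beta\|_1+bp^3)]^je^k$. Take $k=0$ and $j=p$. ∎

**Self-averaging of the medium.** Consider the $(y_1,y_2)$ entry of $W^>\tilde FW^>$ or of $B|\tilde F|B$, written as a sum over cubes. Since $B_{y_1y'}\le\omega_{yy'}B_{y_1y}$, each term is bounded by $CZ$ with $\beta_y=B_{y_1y}B_{yy_2}$.

The terms fall into $3^d$ families of independent variables. Independent centered variables obey the Marcinkiewicz–Zygmund inequality

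$$\Big\|\sum_i\xi_i\Big\|_{(p)}\le C\sqrt p\,\Big(\sum_i\|\xi_i\|_{(p)}^2\Big)^{1/2},\qquad p\ge2 .$$

On a cube $j$ cubes away from $y_1$, the sum of $B_{y_1y}$ is at most $CS(mL)/(1+j)$ and its maximum is at most $C/[L(1+j)]$. The same holds for $y_2$. Also $\sum_Q(1+j)^{-2}\le C\ell^{d-1}$. For $p=\lceil\ell\rceil$, Eq. (19) and Lemma 3 therefore bound the fluctuation of either entry, in the norm $\|\cdot\|_{(p)}$, by

$$C\ell^{d/2}\big[aS(mL)+T\ell^5/L\big]B_{y_1y_2}\le C\nu B_{y_1y_2}.$$

The mean values follow from Eqs. (19) and (21). We now use Markov's inequality, a union bound over $y_1,y_2$, and Eq. (20). At each $E$, outside an event of probability $(N\sigma)^{-90}$, we have $\|F-\tilde F\|\le e^{-\ell^2/2}$, and $\Delta=F-g$ satisfies

$$|W^>\Delta W^>|\le C\nu B,\qquad B|\Delta|B\le C\ell_1B. \tag{22}$$

**Resummation.** The matrix $\mathcal T=V^>+V^>GV^>$ obeys $G=F+F\mathcal TF$ and $\mathcal T=V^>+V^>F\mathcal T$. The latter equation is equivalent to $\mathcal T=W^>+W^>\Delta\mathcal T$, and hence

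$$\mathcal T-W^>=W^>\Delta W^>+(W^>\Delta W^>)\Delta\mathcal T .$$

Let $\mu$ be the smallest number with $|\mathcal T|\le\mu B$. Equation (22) gives $\mu\le C+C\nu\ell_1\mu$. So $\mu\le C$ and $|\mathcal T-W^>|\le C\nu\ell_1B$.

Since $mL\ll|x|$, the vectors $f_0$ and $f_x$ are independent and their supports are at least $|x|/2$ apart. Put $\Phi=W^>_{x0}f_x(x)f_0(0)$, and let $f_y'$ be $f_y$ with its entry at $y$ deleted. Outside the exceptional event, and up to a term smaller than any power of $1/(N\sigma)$,

$$|G_{x0}-\Phi|\le CV_x\big(\nu\ell_1\|f_x\|_1\|f_0\|_1+\|f_x'\|_1\|f_0\|_1+\|f_x\|_1\|f_0'\|_1\big). \tag{23}$$

**The final average.** Let $\chi=1/[\eta(\sigma+\eta)]$. Averaging over $\epsilon_y$ alone gives

$$\langle\|f_y\|_2^2\rangle_{\epsilon_y}=\frac{|{\rm Im}\,g(z-\Sigma_{yy})|}{\eta}\le C\chi,\qquad\langle\|f_y\|_2^2\rangle_{\epsilon_y}\le\frac{C(\sigma L)^2}{|z|^2}. \tag{24}$$

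The second bound comes from $zf_y=\delta_y+F_Q(\epsilon+V^<)\delta_y$.

For $A=\{y\}$ we have $\|f_y\|_1\le\Theta\|f_y\|_2$ and $\|f'_y\|_1\le\Xi\|f_y\|_2$, with $\Theta,\Xi$ independent of $\epsilon_y$. By Lemma 1,

$$\langle\|f_y\|_1^2\rangle\le C\chi,\qquad\langle\|f_y'\|_1^2\rangle\le Cq\chi,\qquad\eta\int\langle\|f_y\|_1^2\rangle\,dE\le C\ell_1^2 .$$

To obtain the last bound, use Eq. (10) where $\Theta\le M=C\ell_1$. Elsewhere use the second bound in Eq. (24) and $\langle\Theta^2\mathbf 1_{\Theta>M}\rangle\le Ce^{-cM}$, which follows from Lemma 1.

The mean square of the right side of Eq. (23), integrated with $\eta\,dE$, is thus at most

$$C\chi V_x^2\,\ell_1^2(\nu^2\ell_1^2+q)=o(\chi V_x^2).$$

The remaining contributions are also negligible, as $\chi V_x^2\ge c(N\sigma)^{-4}$. For $|E|\le(N\sigma)^{10}$, the exceptional event is controlled by $|G_{x0}|+|\Phi|\le CN^2$. For larger $|E|$, we use $zG_{x0}=(GH\delta_0)_x$ with Eq. (10), and Eq. (24) for $\Phi$. Altogether,

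$$\eta\int\langle|G_{x0}-\Phi|^2\rangle\,dE=o(\chi V_x^2).$$

By independence, $\langle|\Phi|^2\rangle$ factorizes. Since $|f_y(y)|=\|f_y\|_2/\|u_y\|_2$, Eqs. (12) and (24) and Lemma 1 give

$$\langle|f_y(y)|^2\rangle=|{\rm Im}\,g(z)|/\eta+O(q\chi).$$

The left side and the leading term each have an energy integral of at most $\pi/\eta$. Furthermore, $W-W^>=(1+gW)V^<(1+gW^>)$, so Lemma 2 gives $|W_{x0}-W^>_{x0}|\le CV_xS(L)/\sigma$. This proves Eq. (5) with an additive error $o(\chi V_x^2)$.

Finally, $W=V+gVW$ implies $|W_{x0}|\ge V_x/2$ for $|E|\ge C\sigma$. These energies alone contribute at least $c\chi V_x^2$ to Eq. (5), so the relative error also tends to zero. ∎

### D. Regimes of propagation

**Unscreened systems.** When $\lambda\ell^{3/2}\to0$, summing Eq. (4) gives

$$\overline{r^2}(T)\simeq\frac{\sqrt\pi\,T}\sigma\,{\rm erfcx}\Big(\frac1{2\sigma T}\Big)\sum_{x\ne0}\frac{|x|}{\sqrt{|x|^2+4T^2}} .$$

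For large $R$, this equals $2NT^2$ when $T\ll1/\sigma$, $D_0T$ when $1/\sigma\ll T\ll R$, and $r^2_{\rm sat}$ when $T\gg R$. All three coefficients in Eq. (1) thus hold for the full model. So does the profile $P_x(\infty)\simeq\sqrt\pi/(2\sigma|x|)$.

The time average can be made arbitrarily narrow. If the Laplace transforms of nonnegative functions converge at all positive arguments to that of a function, their integrals over bounded intervals converge too [17]. We apply this to $\langle|c_x(ut)|^2\rangle/P_x(t)$ as a function of $u$, along subsequences on which $\sigma t$ and $t/|x|$ have limits in $[0,\infty]$. Since $\sigma|x|\to\infty$, at most one of the two crossovers in Eq. (4) survives in such a limit, and each is a standard Laplace transform. It follows that

$$\langle|c_x(t)|^2\rangle\simeq\frac{\sqrt\pi}{\sigma|x|^2}\int_0^t{\rm erf}(\sigma t')\,J_0\Big(\frac{2t'}{|x|}\Big)dt',$$

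once both sides are averaged over any window of fixed relative width. Here $J_0$ is the Bessel function. Each occupation therefore overshoots its final value, by about 47% at $t\approx1.2|x|$.

**Screened systems.** We now prove the Corollary. The probability of having left the origin is at most $\min(1,C\ell T^2)$, because $\|V\delta_0\|_2^2\le C\ell$. The sites with $|x|<(1+T)\ell^{16}$ thus contribute at most $CT^2\ell^{33}=o(NT/\sigma)$ to the MSD, and there are $o(N)$ of them.

For the other sites we use Eq. (5). As $\eta/\sigma\to0$, we may replace ${\rm Im}\,g(z)$ by $-\pi\rho(E)$. We may also replace $W(z)$ by $W(E)$, because their difference $[g(z)-g(E)]W(z)W(E)$ has $(x,0)$ entry $O(V_x\eta/\sigma)$. This gives Eq. (6).

**One dimension.** Let $\varphi(u)=1/(1-2gu)$, so that $\varphi'=2g\varphi^2$. Consider the trial vector $k_y=\varphi(\ln|y|)^2/|y|$, $k_0=0$. Put $b_x=1+\ln[(R+1)/(R+1-|x|)]$, which accounts for the ends of the chain.

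For $x\ne0$, split the sum $(Vk)_x$ into the regions $|y|<|x|/2$, $|y-x|<|x|/2$, and the rest. With $\varphi=\varphi(\ln|x|)$, the first two regions give the two explicit terms in

$$(Vk)_x=\frac1{|x|}\Big[\frac{\varphi-1}g+2\varphi^2\ln|x|+O(b_x)\Big].$$

Also $(Vk)_0=O(1)$. The residual $(1-gV)k-V\delta_0$ is therefore $O(b_x/[\sigma(1+|x|)])$. Applying $(1-gV)^{-1}=1+gW$ preserves this bound, by Lemma 2 and

$$\sum_y\frac{b_y}{(1+|x-y|)(1+|y|)}\le\frac{Cb_x\ln N}{1+|x|}.$$

Hence

$$W_{x0}(E)=\frac1{|x|}\left[\frac1{(1-2g(E)\ln|x|)^2}+O\Big(\frac{b_x}\sigma\Big)\right].$$

The sums of $b_x^2$ and of $\ln(N/|x|)$ over the chain are $O(N)$. Inserting this into Eq. (6) gives Eq. (7).

Equation (7) can be written as

$$D\simeq2\pi N\int\rho_\Omega^2\,dE,\qquad\rho_\Omega=\frac{\rho}{|1-\Omega g|^2},\qquad\Omega=2\ln N .$$

The function $\rho_\Omega$ is the probability density with Stieltjes transform $1/(g^{-1}-\Omega)$. For $\Omega=0$ we recover $D_0$. In units $\sigma=1$, this transform evaluated at $z+\Omega$ tends to $1/z$ as $\Omega\to\infty$. So $\rho_\Omega(\Omega+\cdot)$ converges to a point mass, and $\int\rho_\Omega^2$ diverges. This proves (a).

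**Two dimensions.** Rescale the sample to the unit disk. Then $V/R$ converges in norm to the operator $\mathcal V$ with kernel $1/|y-y'|$. Indeed, distances below $h$ contribute $O(h)$ to either norm, and the remaining kernel converges in $L^2$. By dominated convergence, $V^2\delta_0\to\mathcal V|y|^{-1}$ in $L^2$. The identity

$$W\delta_0=V\delta_0+g(1-gV)^{-1}V^2\delta_0$$

then gives Eqs. (8) and (9). At $\kappa=0$ the limit is 1.

For large $\kappa$, let $\Pi=\kappa\mathcal V(1+\kappa\mathcal V)^{-1}$. The kernel $1/(2\pi|y|)$ is the Green function of the planar Cauchy process. By the Feynman–Kac formula, $\Pi(y,\cdot)$ is the density of the point where this process dies when it is killed at rate $2\pi\kappa$ inside the disk. Thus

$$0\le\Pi(y,y')\le\frac\kappa{|y-y'|},\qquad\int\Pi(y,y')\,d^2y'\le1 .$$

Put $\psi_n(y)=\Pi^n(y,0)/\kappa$. Its integral is at most $1/\kappa$. One of the $n$ steps has length at least $|y|/n$, so $\psi_n\le n^2/|y|$. Therefore $\|\,|y|\psi_n\|_2^2\le n^2/\kappa$.

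We also have $\|\psi_2\|_2^2=\Pi^4(0,0)/\kappa^2\le C$. If one of the four steps is longer than $1/\kappa$, its kernel is at most $\kappa^2$. If all are shorter, scaling bounds the convolution by $C\kappa^2$.

The solution of Eq. (9) is

$$w_E=\psi_1+\phi_E(\Pi)\psi_2,\qquad\phi_E(u)=\frac{1+\hat g(E)}{1-[1+\hat g(E)]u}.$$

Since $\hat g$ is not real, $\phi_E$ is continuous on $[0,1]$. Approximating it by polynomials shows that $\|\,|y|w_E\|_2\to0$ as $\kappa\to\infty$, boundedly on compact sets of $E$.

To control large energies, set $\Omega=u/(1-u)$ and use $\Omega\le(1+|1-\Omega\hat g|)/|\hat g|$. This gives

$$\hat\rho^2|\phi_E(u)|^2\le C(1+E^2)\,\hat\rho\,(\hat\rho+\hat\rho_\Omega).$$

Because $\int\hat\rho_\Omega=1$, the integral over large $|E|$ is small uniformly in $u$. By the spectral theorem, the corresponding part of Eq. (8) is small uniformly in $\kappa$. This proves (b). ∎

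### E. Discussion

Equation (18) explains the success of the central atom and two-site models [11,12]. The other sites may shift the levels of a distant pair by more than its coupling, but these shifts drop out of the disorder average. What remains is the renormalized coupling $\tilde V$, which stays close to $1/|x|$ when $\lambda\ell$ is small.

At $\lambda\sim1$ the many nonresonant sites respond coherently and change the coupling itself. The matrix $W$ has the usual effective-medium form, and the mechanism is that of Refs. [5,8,9]. Theorem 2 shows that the golden rule with this coupling is asymptotically exact, including the boundaries of the sample.

The effect has opposite signs in the two dimensions. In 1D the bare line shape $\rho$ is replaced by the collective line shape $\rho_\Omega$. Its narrowing resembles cavity protection in spin ensembles [18] and speeds up the transfer. In 2D screening suppresses the long jumps that dominate the MSD.

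The results have the following limits.

- They concern averages over disorder and over time windows.
- Saturation is established only under the hypothesis of Theorem 1. For $\lambda\sim1$ we do not determine $r^2_{\rm sat}$, and in 1D we reach only $T\le\exp(\sigma^{1/9})$.
- Large $\ln N/\sigma$ and $R/\sigma$ are taken after $\sigma\to\infty$. The limit $N\to\infty$ at fixed $\sigma$ is not covered.
- The powers of $\ell$ in Theorem 2 are not optimized, so it gives no numerical error bound at sizes accessible to diagonalization.

## V. Conclusions

We have derived the spreading of an excitation in strongly disordered lattices with $1/r$ hopping from the full Hamiltonian. When the total coupling of a site is small compared with the disorder, up to logarithms, Eq. (4) describes the whole profile through all three stages with a uniform error bound.

When the total coupling is comparable to the disorder, the MSD still grows linearly in time, but its slope is set by the screened coupling. Equations (7) and (8) give this diffusion coefficient. It can exceed the central atom value by an arbitrarily large factor in 1D and fall below it by an arbitrarily large factor in 2D.
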